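\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\emax}{\varepsilon_{\max}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CI}{\widehat{\mathrm{CI}}}
\newcommand{\kn}{\mathrm{kn}}
\newcommand{\He}{\mathrm{He}}
\allowdisplaybreaks

\title{The Minimax Length of Adaptive Confidence Intervals\\ in Efron's Two-Groups Model with Unknown Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Efron's Gaussian two-groups model, an unknown fraction $\eps\le\emax$ of the observations have arbitrarily shifted means. Wang, Chai and Gao found the optimal length of adaptive confidence intervals for the null mean when the noise variance $\sigma^2$ is known and $\emax<1/2$ is fixed. For unknown variance they obtained partial bounds.

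We determine the optimal length when the variance is unknown. For fixed $\emax<1/2$ it is of order
\[
\sigma\Big(n^{-1/(2k)}+\frac{\eps^{1/k}}{\sqrt{\log(e+n\eps^2)}}\Big),
\]
where $k=4$ for $0<\emax\le1/3$, $k=8$ for $1/3<\emax\le7/15$, and $k=12$ for $\emax>7/15$. More generally, for both known and unknown variance, we give the length up to universal constants as a joint function of $n$, $\eps$, $\emax\le 1/2$ and the coverage level. The formula includes the endpoint $\emax=1/2$ and exhibits intermediate rates just above $1/3$ and $7/15$.

A single tuning-free interval, obtained by inverting the Kolmogorov--Smirnov test, is optimal in all these regimes, and a discretized version is computable in polynomial time. The upper and lower bounds both reduce to one regularized Christoffel function of the Hermite polynomials.
\end{abstract}

\tableofcontents

\section{Introduction}

Large-scale testing rests on a null distribution that often has to be learned from the data. Efron's two-groups model \cite{Efr04,Efr08} describes this situation by independent observations
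\begin{equation}\label{eq:model}
X_1,\dots,X_n\sim P_{\theta,\sigma,\eps,Q}=\big[(1-\eps)\delta_\theta+\eps Q\big]*\cN(0,\sigma^2).
\end{equation}
Here $\cN(\theta,\sigma^2)$ is the empirical null, $\eps$ is the nonnull proportion, and $Q$ is an arbitrary distribution of nonnull means. The model with a given $\eps$ contains those with smaller $\eps$.

We study confidence intervals for $\theta$ when only an upper bound $\emax$ on $\eps$ is available. Following Wang, Chai and Gao \cite{WCG26}, we ask for two properties:
\begin{align}
&\textbf{coverage:}&&\inf_{\theta,\,\sigma,\,Q}P^n_{\theta,\sigma,\emax,Q}\big(\theta\in\CI\big)\ge1-\delta,\label{eq:cover}\\
&\textbf{length at }(\sigma,\eps)\textbf{:}&&\inf_{\theta,\,Q}P^n_{\theta,\sigma,\eps,Q}\big(|\CI|\le r\big)\ge1-\delta.\label{eq:length}
\end{align}
Let $r^*=r^*(n,\delta,\sigma,\eps,\emax)$ be the infimum of those $r$ for which some interval satisfies both, with $\inf\emptyset=\infty$. Define $r^*_{\kn}$ in the same way for known variance, that is, with \eqref{eq:cover} required only at the given $\sigma$. Clearly $r^*_{\kn}\le r^*$. These definitions allow the interval to be tailored to $(\sigma,\eps)$, which only strengthens a lower bound. The interval that we construct does not depend on $\eps$, and in the unknown-variance setting it does not depend on $\sigma$ either.

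\subsection{Two Open Questions}

\subsubsection{What Does an Unknown Variance Cost?}
For $k\ge2$ write
\[
R_k=n^{-1/(2k)}+\frac{\eps^{1/k}}{\sqrt{\log(e+n\eps^2)}}.
\]
For fixed $\delta$ and $\emax\in(0,1/2)$, it is proved in \cite{WCG26} that $r^*_{\kn}\asymp\sigma R_2$. The results there for unknown variance are incomplete in two ways; see Table~\ref{tab}. When $\emax\le1/3$, the upper bound $\sigma R_4$ is matched only in its first term. When $\emax>1/3$, there are polynomial lower bounds, but nothing better than the nonadaptive length $\sigma/\sqrt{\log n}$ is shown to be attainable, even for clean data. The authors conjecture that positivity certificates of higher order can handle this range.

\subsubsection{How Does the Length Depend on the Prior Bound?}
The constants in \cite{WCG26} depend on $\emax$ in an unspecified way. This leaves open what is gained from a small $\emax$, and how an exponent can jump as $\emax$ crosses $1/3$. It also leaves out the choice $\emax=1/2$, which amounts to assuming only that the nulls are a majority.

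\subsection{Main Contributions}

We answer both questions. Throughout the paper,
\begin{equation}\label{eq:params}
N=\frac{n}{\log(1/\delta)},\qquad \eta=\eps+N^{-1/2},\qquad g=1-\eps-\emax,\qquad L=\log\big(e+N(\eps\wedge g)^2\big).
\end{equation}
When $\eps\le\emax\le1/2$, the gap $g$ lies between $(1-2\eps)/2$ and $1-2\eps$.

\begin{Theorem}\label{thm:main}
There is a universal constant $C_0$ with the following property. Let $\delta\in(0,1/4]$ and $0\le\eps\le\emax\le1/2$, and suppose that $g\ge C_0N^{-1/2}$. Put $\gamma_1=(\emax-\frac13)_+$ and $\gamma_2=(\emax-\frac7{15})_+$. Then, up to universal constant factors,
\begin{align*}
r^*_{\kn}&\asymp\frac{\sigma}{\sqrt L}\Big\{\eta+(\emax\eta)^{1/2}\Big\},\\
r^*&\asymp\frac{\sigma}{\sqrt L}\Big\{\eta+(\emax^3\eta)^{1/4}+(\gamma_1^2\eta)^{1/6}+(\gamma_1^5\eta)^{1/8}+(\gamma_2^3\eta)^{1/10}+(\gamma_2^7\eta)^{1/12}\Big\}.
\end{align*}
Each rate is attained, simultaneously for all such $\eps$, by one interval computable in polynomial time. If instead $\eps\ge1/4$ and $Ng^2\le1/200$, then $r^*_{\kn}=r^*=\infty$.
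\end{Theorem}

For $\eps\le1/4$, the hypothesis on $g$ asks only that $n$ exceed a constant multiple of $\log(1/\delta)$. For $\eps\ge1/4$, the last assertion shows that it is necessary up to the value of $C_0$.

\begin{Corollary}\label{cor}
Fix $\delta\in(0,1/4]$ and $\emax\in(0,1/2)$. For all large $n$, uniformly in $\sigma>0$ and $\eps\in[0,\emax]$,
\[
r^*\asymp_{\delta,\emax}\begin{cases}\sigma R_4,&0<\emax\le1/3,\\ \sigma R_8,&1/3<\emax\le7/15,\\ \sigma R_{12},&7/15<\emax<1/2.\end{cases}
\]
\end{Corollary}
\begin{proof}
The second expression in braces in Theorem~\ref{thm:main} is of order $\eta^{1/k}$ with $k=4,8,12$ respectively, and $L\asymp\log(e+n\eps^2)$. Since $(1+\eps\sqrt N)^{1/k}\gtrsim\sqrt L$, we have $\eta^{1/k}/\sqrt L\asymp R_k$.
\end{proof}

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
$\emax$ & Lower bound \cite{WCG26} & Upper bound \cite{WCG26} & Minimax rate (this paper)\\
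\midrule
$(0,1/3]$ & $n^{-1/8}$ & $R_4$ & $R_4$\\
$(1/3,7/15]$ & $n^{-1/16}$ & $1/\sqrt{\log n}$ & $R_8$\\
$(7/15,1/2)$ & $n^{-1/24}$ & $1/\sqrt{\log n}$ & $R_{12}$\\
\bottomrule
\end{tabular}
\caption{Length divided by $\sigma$ for unknown variance and fixed $\delta,\emax$. The known-variance lower bound $R_2$ of \cite{WCG26} also applies in each row.}\label{tab}
\end{table}

The proof has three parts.
\begin{itemize}
\item \textbf{A finite-dimensional problem.} We introduce a regularized Christoffel function and compute the width of its sublevel sets. All the powers in Theorem~\ref{thm:main} come from this computation.
\item \textbf{Upper bounds.} We invert a Kolmogorov--Smirnov band. Band-limited certificates, which appear only in the analysis, place every accepted candidate in one of these sublevel sets.
\item \textbf{Lower bounds.} We turn a point of a sublevel set into two hypotheses that match a fixed number of moments approximately. A small amount of contamination then makes about $L$ moments match exactly.
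\end{itemize}
The argument works whenever $\emax$ is bounded away from $1$, and we give it in that generality.

\paragraph{Notation.} We write $F_{\theta,\sigma,\eps,Q}$ for the distribution function of \eqref{eq:model} and $F_n$ for the empirical one. The variable $Z$ is standard normal, with density $\varphi$ and distribution function $\Phi$, and $S_wf(x)=\E f(x+\sqrt wZ)$. A function is \emph{$\Omega$-band-limited} if it is real, continuous and integrable and its Fourier transform vanishes outside $[-\Omega,\Omega]$. We use $\chi^2(P_0\|P_1)=\int(dP_0-dP_1)^2/dP_1$ and $0^0=1$. The empty set has length $0$.

\subsection{Related Literature}

\paragraph{Efron's two-groups model.} The closest work is \cite{WCG26}. We take from it the formulation of the problem, the idea of refuting a candidate through the positivity of its residual mixing measure, and the use of moment matching against a Gaussian prior. The thresholds $1/3$ and $7/15$, and the next one $19/35$, were found there from Hankel determinants. Our certificates are a windowed version of the higher-order ones proposed there; we do not analyze their algorithm itself. A change of behavior near $1/3$ appeared earlier in sparsity testing with unknown variance \cite{CV19}.

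Fourier methods for estimating the null go back to \cite{JC07,CJ10}. Kotekal and Gao \cite{KG25} found the minimax estimation rate for arbitrary $Q$, including the logarithmic dependence on $n(1-2\eps)^2$. At $\emax=\eps$ and fixed $\delta$, Theorem~\ref{thm:main} reduces to their rate.

\paragraph{Adaptive intervals under contamination.} Luo and Gao \cite{LG26} determined the optimal adaptive length under Huber contamination. Recent work treats high-dimensional Huber models \cite{DGKL26} and missing data \cite{MVGS26}, also through uniform bands for distribution functions. Inverting such a band is an old idea \cite{Don88}, as is bounding the resulting error by a modulus of continuity \cite{DL88}. For Gaussian mixtures it is the $F$-localization method of Ignatiadis and Wager \cite{IW22}. Our contribution on this side is the sharp modulus of continuity.

\paragraph{Moment methods.} The description of the largest atom compatible with given moments by the Christoffel function is classical \cite{Akh65}. Moment matrices and quadrature for Gaussian mixtures with unknown variance appear in \cite{Lin89,WY20a}. The construction of moment-matching priors by duality follows \cite{LNS99,CL11}, and the Hermite expansion of the $\chi^2$-divergence is standard \cite{WY20b}.

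\subsection{Paper Organization}
Section~\ref{sec:prelim} introduces the finite-dimensional problem. Sections~\ref{sec:upper} and~\ref{sec:lower} give the upper and lower bounds, and Section~\ref{sec:disc} describes some consequences. The remaining proofs are in Appendices~\ref{app:ub}--\ref{app:chr}.

\section{Preliminaries and Overview of Techniques}\label{sec:prelim}

\subsection{How Large an Atom Can Imitate a Gaussian}
Suppose that the data are $\cN(0,1)$. A competing model may use a smaller noise variance and make up the difference with a mixing measure that resembles a Gaussian, say $\cN(0,w)$ after rescaling. Its null mean is an atom $u$ of this measure, of mass at least $1-a$, where $a=\emax$. If the measure has the same first $2k$ moments as $\cN(0,w)$, then
\begin{equation}\label{eq:idea}
(1-a)\,p(u)^2\le\E\, p(\sqrt wZ)^2\qquad\text{for every polynomial $p$ of degree at most }k.
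\end{equation}
Let $\He_j$ be the monic Hermite polynomials, and put $h_j=\He_j/\sqrt{j!}$ and $K_k=\sum_{j=0}^kh_j^2$. For $w>0$, condition \eqref{eq:idea} says that $(1-a)K_k(u/\sqrt w)\le1$. Define
\[
\kappa_i=\frac{(2i+1)!!}{(2i)!!},\qquad a_i=1-\frac1{\kappa_i},\qquad\text{so that}\quad (a_0,a_1,a_2,a_3,\dots)=\Big(0,\frac13,\frac7{15},\frac{19}{35},\dots\Big)\uparrow1 .
\]

\begin{Lemma}\label{lem:hermite}
For each $i\ge1$ there are constants $c_i,C_i>0$ such that $K_{2i}(x)\ge\kappa_i+c_i(x^4+x^{4i})$ for all $x\in\R$, and $K_{2i}(x)\le\kappa_i+C_ix^4$ for $|x|\le1$.
\end{Lemma}

Hence an atom of mass $1-a$ at $u\neq0$ is incompatible with $4i$ Gaussian moments when $a\le a_i$. Since $a_3>1/2$, twelve moments suffice for Efron's model.

\paragraph{Standing convention.} Fix $\bar a\in[1/2,1)$ and assume $0\le\eps\le\emax\le\bar a$ and $\delta\in(0,1/4]$. Let $J$ be the least index with $a_J>\bar a$, and put $m=2J$ and $\tilde a=(\bar a+a_J)/2$. From now on, \emph{all constants depend only on $\bar a$} unless indicated otherwise, and $c,C$ may change from line to line. For Theorem~\ref{thm:main} we take $\bar a=1/2$, so that $J=3$, $m=6$ and the constants are universal.

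\subsection{A Regularized Christoffel Function}
Sampling error and contamination determine the moments only up to some tolerance $\zeta$. To account for this, let
\begin{equation}\label{eq:H}
H_j(x;w)=\sum_{0\le k\le j/2}\binom j{2k}(2k-1)!!\,(-w)^kx^{j-2k}.
\end{equation}
Thus $H_j(x;w)=w^{j/2}\He_j(x/\sqrt w)$ for $w>0$, and $H_j(x;0)=x^j$. We use the standard facts that $S_vH_j(\cdot\,;w)=H_j(\cdot\,;w-v)$ for $0\le v\le w$, and that
\begin{equation}\label{eq:orth}
\E\, p(\sqrt wZ)^2=\sum_{j=0}^mj!\,w^jz_j^2\qquad\text{for}\quad p=\sum_{j=0}^mz_jH_j(\cdot\,;w).
\end{equation}
Define
\[
\cK_\zeta(u,w)=1+\sum_{j=1}^m\frac{H_j(u;w)^2}{j!\,(w^j+\zeta)}.
\]
By the Cauchy--Schwarz inequality and its equality case, with $p$ as in \eqref{eq:orth},
\begin{equation}\label{eq:CS}
\sup_{z\ne0}\frac{p(u)^2}{\sum_{j=0}^mj!\,(w^j+\zeta)z_j^2}=\cK_\zeta(u,w)-\frac{\zeta}{1+\zeta}.
\end{equation}
We call a pair $(u,w)\in\R\times[0,1]$ \emph{$(\zeta,a)$-feasible} if $(1-a)\cK_\zeta(u,w)\le1$. Feasibility is preserved when $\zeta$ or $a$ increases. The largest feasible $|u|$ is described by
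\[
A_i(\zeta,a)=\big((a-a_i)_+^{\,i+1}\zeta\big)^{\frac1{4i+2}},\qquad B_i(\zeta,a)=\big((a-a_i)_+^{\,2i+3}\zeta\big)^{\frac1{4i+4}}.
\]

\begin{Proposition}\label{prop:chr}
Let $\zeta\in(0,1]$ and $a\in[0,\tilde a]$, and write $\Sigma=\sum_{i<J}(A_i+B_i)(\zeta,a)$.
\begin{enumerate}
\item[(i)] Every $(\zeta,a)$-feasible pair has $|u|\le C\Sigma$. If $w=0$, then $|u|\le CA_0(\zeta,a)$.
\item[(ii)] Some $(\zeta,a)$-feasible pair has $c\Sigma\le u\le1$ and $w^m\le\zeta$. The pair $(A_0(\zeta,a)/\sqrt2,\,0)$ is also feasible.
\end{enumerate}
\end{Proposition}

Our rates are
\begin{equation}\label{eq:rho}
\rho(\zeta,a)=\zeta+\sum_{i<J}(A_i+B_i)(\zeta,a),\qquad\rho_{\kn}(\zeta,a)=\zeta+A_0(\zeta,a).
\end{equation}
Since $A_0\le\zeta+B_0$, for $J=3$ the quantities $\rho_\kn(\eta,\emax)$ and $\rho(\eta,\emax)$ agree, within a factor of $2$, with the expressions in braces in Theorem~\ref{thm:main}. They are insensitive to perturbations of the size of the tolerance.

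\begin{Lemma}\label{lem:stable}
Let $M\ge1$, $\zeta\in(0,1]$ and $a,a'\in[0,1)$. If $0<\zeta'\le M\zeta$ and $a'\le a+M\zeta$, then $\rho(\zeta',a')\le C_M\rho(\zeta,a)$ and $\rho_\kn(\zeta',a')\le C_M\rho_\kn(\zeta,a)$.
\end{Lemma}

The three results of this section are proved in Appendix~\ref{app:chr}.

\section{Construction of Confidence Intervals}\label{sec:upper}

\subsection{Inverting a Kolmogorov--Smirnov Band}
Let $d=\sqrt{\log(2/\delta)/(2n)}$, and note that $d\le N^{-1/2}$. Define
\begin{equation}\label{eq:CI}
\CI=\operatorname{conv}\big\{\mu\in\R:\ \|F_n-F_{\mu,\tau,\emax,Q'}\|_\infty<d\ \text{ for some }\tau>0\text{ and some }Q'\big\}.
\end{equation}
When $\sigma$ is known, define $\CI_\kn$ by restricting to $\tau=\sigma$. The condition in \eqref{eq:CI} is open in $(\mu,X_1,\dots,X_n)$, so the endpoints are measurable.

\begin{Theorem}\label{thm:upper}
The interval $\CI$ satisfies \eqref{eq:cover} for every $n$. There are constants $C_0\geq1$ and $C$ such that, if $g\ge C_0N^{-1/2}$, then for all $\theta,\sigma,Q$,
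\[
P^n_{\theta,\sigma,\eps,Q}\Big(\theta\in\CI,\ \ |\CI|\le\frac{C\sigma\rho(\eta,\emax)}{\sqrt L}\Big)\ge1-\delta.
\]
The same holds for $\CI_\kn$, at the given $\sigma$, with $\rho_\kn$ in place of $\rho$. Each interval is contained in one that has the same guarantees and is computed by polynomially many linear programs of polynomial size.
\end{Theorem}

The theorem rests on the following deterministic statement.

\begin{Proposition}\label{prop:modulus}
Suppose that $g\ge C_0N^{-1/2}$ for a large enough constant $C_0$, and that
\[
\|F_{\theta,\sigma,\eps,Q}-F_{\mu,\tau,\emax,Q'}\|_\infty\le4N^{-1/2}.
\]
Then $|\mu-\theta|\le C\sigma\rho(\eta,\emax)/\sqrt L$. If $\tau=\sigma$, the same holds with $\rho_\kn$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By the Dvoretzky--Kiefer--Wolfowitz inequality with Massart's constant \cite{Mas90}, the event $\|F_n-F_{\theta,\sigma,\eps,Q}\|_\infty<d$ has probability at least $1-2e^{-2nd^2}=1-\delta$. On this event $\theta$ is accepted, because the models are nested. Moreover, every accepted model is within $2d$ of the truth, so Proposition~\ref{prop:modulus} bounds the length. The computational claim is proved in Appendix~\ref{app:lp}.
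\end{proof}

\subsection{Length Guarantees from Band-Limited Certificates}\label{sec:cert}
Assume the hypotheses of Proposition~\ref{prop:modulus}. By equivariance we may take $\theta=0$ and $\sigma=1$. The two mixing measures and the variance gap are
\[
\pi=(1-\eps)\delta_0+\eps Q,\qquad\pi'=(1-\emax)\delta_\mu+\emax Q',\qquad v=|\tau^2-1|.
\]
Put $(\pi_+,\pi_-)=(\pi,\pi')$ if $\tau\le1$, and $(\pi_+,\pi_-)=(\pi',\pi)$ otherwise. Thus $\pi_+$ belongs to the model with more noise. Band-limited functions allow us to remove the noise that the two models share.

\begin{Lemma}[Deconvolution]\label{lem:transfer}
For every $\Omega$-band-limited $f$, every $t\ne0$ and every $y\in\R$,
\[
\Big|\int(S_{vt^2}f)\big(t(x-y)\big)\,d\pi_+(x)-\int f\big(t(x-y)\big)\,d\pi_-(x)\Big|\le4\Omega\|f\|_1\,e^{\Omega^2t^2/2}N^{-1/2}.
\]
\end{Lemma}

We apply this with two kinds of certificates. The first is a bump with its peak at one null mean and a fourth-order zero at the other. It gives a coarse bound that remains valid for $g$ as small as $C_0N^{-1/2}$.

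\begin{Lemma}[Localization]\label{lem:coarse}
We have $v\le C/L$ and $|\mu|\le C/\sqrt L$.
\end{Lemma}

The second is the square of a polynomial multiplied by a flat band-limited window. It gives a robust form of \eqref{eq:idea}.

\begin{Lemma}[Refinement]\label{lem:fine}
There are constants $c_1,\eta_0>0$ and $M\ge1$, with $M\eta_0\le\tilde a-\bar a$, such that the following holds. If $\eta\le\eta_0$ and $u=c_1\mu\sqrt L$, then $(u,w)$ is $(M\eta,\emax+M\eta)$-feasible for some $w\in[0,1]$. If $\tau=1$, one can take $w=0$.
\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{prop:modulus}]
If $\eta>\eta_0$, then $\rho\ge\rho_\kn>\eta_0$ and Lemma~\ref{lem:coarse} suffices. Otherwise, Lemma~\ref{lem:fine}, Proposition~\ref{prop:chr}(i) and Lemma~\ref{lem:stable} give
\[
c_1|\mu|\sqrt L\le C\rho(M\eta,\emax+M\eta)\le C\rho(\eta,\emax).
\]
When $\tau=1$, the same chain holds with $\rho_\kn$.
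\end{proof}

Lemmas~\ref{lem:transfer}--\ref{lem:fine} are proved in Appendix~\ref{app:ub}.

\section{Minimax Lower Bounds}\label{sec:lower}

\begin{Theorem}\label{thm:lower}
If $N\ge1$ and $g>0$, then
\[
r^*\ge\frac{c\,\sigma\rho(\eta,\emax)}{\sqrt L},\qquad r^*_\kn\ge\frac{c\,\sigma\rho_\kn(\eta,\emax)}{\sqrt L}.
\]
For any $N$, if $N(g_+)^2\le\eps(1-\eps)/20$, then $r^*=r^*_\kn=\infty$.
\end{Theorem}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:upper} and~\ref{thm:lower} with $\bar a=1/2$. In this section we take $\sigma=1$, by scaling.

\subsection{Two Hypotheses from a Feasible Pair}
We use the reduction to testing of \cite{LG26,WCG26}, in a form that tracks $\delta$.

\begin{Lemma}\label{lem:two}
Let $P_1=P_{0,1,\eps,Q}$ and $P_0=P_{r,\tau,\emax,Q'}$ satisfy $\chi^2(P_0\|P_1)\le1/(20N)$. Then $r^*\ge r$. If $\tau=1$, then $r^*_\kn\ge r$.
\end{Lemma}
\begin{proof}
Otherwise some interval with the required coverage has $P_1^n(|\CI|\ge r)\le\delta$. The event $E=\{r\in\CI\}$ then satisfies $P_0^n(E)\ge1-\delta$ and $P_1^n(E)\le2\delta$. By Cauchy--Schwarz,
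\[
\tfrac9{16}\le P_0^n(E)^2\le P_1^n(E)\big(1+\chi^2(P_0\|P_1)\big)^n\le2\delta^{19/20}\le2\cdot4^{-19/20}<0.54,
\]
which is false.
\end{proof}

The next proposition supplies the hypotheses. It is proved in Appendix~\ref{app:lb}.

\begin{Proposition}\label{prop:priors}
There is a constant $C_*\ge1$ such that the following holds. Let $\zeta\in(0,1]$ and $a\in[0,\tilde a]$, and let $(u,w)$ be $(\zeta,a)$-feasible with $|u|\le1$ and $w^m\le\zeta$. Let $D\ge0$ be an integer and put $T=8\sqrt{D+1}$. Then there are probability measures $\pi_0,\pi_1$ such that:
\begin{enumerate}
\item[(i)] $\pi_0\{u/T\}\ge1-a-C_*\zeta$ and $\pi_1\{0\}\ge1-C_*\zeta$, and $\pi_1=\delta_0$ if $D=0$;
\item[(ii)] the densities $f_0$ of $\pi_0*\cN(0,1-w/T^2)$ and $f_1$ of $\pi_1*\cN(0,1)$ satisfy
\[
\int\frac{(f_0-f_1)^2}{\varphi}\le(C_*\zeta)^2\,16^{-D}.
\]
\end{enumerate}
\end{Proposition}

The proposition describes a trade. By spending contamination of order $\zeta$, the true model makes $D$ moments match exactly. This shrinks the divergence by a factor exponential in $D$, while the separation shrinks only by $\sqrt D$.

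\subsection{Proof of Theorem~\ref{thm:lower}}
Assume first that $N\ge1$ and $g>0$. Then $\eps<1/2$ and $\eta\le2$. Every law $P_{0,1,\eps,Q}$ therefore has density at least $\varphi/2$.

In Cases I and II, put
\[
\zeta=\frac{\eta}{20C_*},\qquad a=(\emax-C_*\zeta)_+ .
\]
Let $(u,w)$ be the first pair in Proposition~\ref{prop:chr}(ii). By Lemma~\ref{lem:stable}, it suffices to show that $r^*\ge c\rho(\zeta,a)/\sqrt L$. For $r^*_\kn$ the argument is identical with the second pair in Proposition~\ref{prop:chr}(ii), which has $w=0$ and hence gives equal variances.

\paragraph{Case I: $\eps\le g$ and $\eps\le N^{-1/2}$.} Here $\zeta\le C_*\zeta\le N^{-1/2}/10$. The laws $\cN(\zeta,1)$ and $\cN(0,1)$ have divergence $e^{\zeta^2}-1\le1/(50N)$, so $r^*_\kn\ge\zeta$. This suffices if $a=0$. If $a>0$, apply Proposition~\ref{prop:priors} with $D=0$. Then $\pi_0\{u/8\}\ge1-\emax$ and $f_1=\varphi$, and the divergence is at most $1/(100N)$. Hence $r^*\ge\max(\zeta,u/8)\ge c\rho(\zeta,a)$.

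\paragraph{Case II: $N^{-1/2}<\eps\le g$.} Here $C_*\zeta\le\eps/10$. Hence $a\ge\zeta$ and $A_0(\zeta,a)\ge\zeta$, which gives $u\ge c\rho(\zeta,a)$. Apply Proposition~\ref{prop:priors} with $D=\lceil L\rceil$. Then $\pi_0\{u/T\}\ge1-\emax$ and $\pi_1\{0\}\ge1-\eps$. The divergence is at most $2(\eps/10)^2e^{-L}\le1/(50N)$. Hence $r^*\ge u/T\ge c\rho(\zeta,a)/\sqrt L$.

\paragraph{Case III: $0<g<\eps$.} Since $\rho(\eta,\emax)\le C$, it suffices to show that $r^*_\kn\ge c/\sqrt L$. Apply Proposition~\ref{prop:priors} with
\[
a=\tfrac18,\qquad\zeta=\tfrac1{8C_*},\qquad(u,w)=(\sqrt\zeta/4,\,0),\qquad D=\lceil L\rceil .
\]
The pair is feasible by Proposition~\ref{prop:chr}(ii), and both $\pi_0\{u/T\}$ and $\pi_1\{0\}$ are at least $3/4$. Dilute the two measures by a common part:
\[
\tilde\pi_i=\big(1-\eps-\tfrac32g\big)\delta_0+\big(1-\emax-\tfrac32g\big)\delta_{u/T}+2g\,\pi_i,\qquad i=0,1.
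\]
The first two coefficients equal $\emax-g/2$ and $\eps-g/2$. They are nonnegative, and the three coefficients sum to $1$. Also $\tilde\pi_1\{0\}\ge1-\eps$ and $\tilde\pi_0\{u/T\}\ge1-\emax$. After convolution with $\cN(0,1)$, the divergence is at most
\[
2\cdot(2g)^2\cdot\frac{16^{-D}}{64}\le\frac{g^2}8\cdot\frac e{16}\,e^{-L}\le\frac1{20N}.
\]
Hence $r^*_\kn\ge u/T\ge c/\sqrt L$.

\paragraph{Infinite length.} Suppose that $N(g_+)^2\le\eps(1-\eps)/20$, which forces $\eps>0$. For any $r>0$ take
\[
P_1=(1-\eps)\cN(0,1)+\eps\,\cN(r,1),\qquad P_0=(1-\eps-g_+)\cN(0,1)+(\eps+g_+)\cN(r,1).
\]
We have $\eps+g_+\ge1-\emax$. By the data-processing inequality, $\chi^2(P_0\|P_1)\le(g_+)^2/(\eps(1-\eps))\le1/(20N)$. Lemma~\ref{lem:two} gives $r^*_\kn\ge r$ for every $r$. \qed

\section{Discussions}\label{sec:disc}

\subsection{Inside the Phase Transitions}
The jumps in Corollary~\ref{cor} are spread over windows that shrink polynomially in $n$. For clean data, fixed $\delta$ and $\emax=1/3+\gamma\le7/15$, Theorem~\ref{thm:main} gives
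\[
\frac{r^*}{\sigma}\asymp\begin{cases}n^{-1/8},&0\le\gamma\le n^{-1/8},\\ \gamma^{1/3}n^{-1/12},&n^{-1/8}\le\gamma\le n^{-1/14},\\ \gamma^{5/8}n^{-1/16},&\gamma\ge n^{-1/14}.\end{cases}
\]
At $\emax=7/15+\gamma$ the three rates are $n^{-1/16}$, $\gamma^{3/10}n^{-1/20}$ and $\gamma^{7/12}n^{-1/24}$, with changes at $\gamma\asymp n^{-1/24}$ and $\gamma\asymp n^{-1/34}$. The middle regimes are not seen at any fixed $\emax$.

\subsection{The Value of a Prior Bound}
For $\eta\le\emax\le1/3$, the nonadaptive length $\sigma\eta/\sqrt L$ is multiplied by $(\emax/\eta)^{1/2}$ when the variance is known, and by $(\emax/\eta)^{3/4}$ when it is not. Adaptation is therefore free exactly when $\emax\lesssim\eta$. At the other extreme, the choice $\emax=1/2$ gives an interval valid for all $\eps<1/2$. Its length is of order $\sigma\eta^{1/12}/\sqrt L$, or $\sigma\eta^{1/2}/\sqrt L$ for known variance.

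\subsection{Beyond One Half}
When $\emax>1/2$, a distribution may have several admissible null means, and \eqref{eq:cover} requires covering each of them. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that short intervals still exist when $\eps$ is sufficiently below $1-\emax$. For fixed $\delta$ and fixed $\emax\in(a_{i-1},a_i]$, the optimal length on clean data is of order $\sigma n^{-1/(8i)}$. The three regimes of Corollary~\ref{cor} thus begin an infinite sequence. Our constants depend on $\bar a$, and we have not determined the behavior as $\emax\to1$.

\appendix

\section{Deferred Proofs of Performance Guarantees}\label{app:ub}

We keep the notation of Section~\ref{sec:cert} and use two classical facts \cite{Boa54}. By the Paley--Wiener theorem, an entire function of exponential type at most $\Omega$ that is real and integrable on $\R$ is $\Omega$-band-limited. By Bernstein's inequality, an $\Omega$-band-limited $f$ satisfies $\|f^{(k)}\|_q\le\Omega^k\|f\|_q$ for $q\in\{1,\infty\}$.

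\subsection{Proof of Lemma~\ref{lem:transfer}}
Let $s=\min(1,\tau)$, so that the two laws are $P_+=\pi_+*\cN(0,s^2+v)$ and $P_-=\pi_-*\cN(0,s^2)$. Define
\[
\psi=\sum_{k\ge0}\frac{(-s^2t^2/2)^k}{k!}f^{(2k)}.
\]
By Bernstein's inequality, this series and its derivative converge uniformly and in $L^1$, and $\|\psi'\|_1\le\Omega\|f\|_1e^{\Omega^2t^2/2}$. The Fourier transform of $\psi$ is $e^{s^2t^2\omega^2/2}\hat f(\omega)$, so $S_{s^2t^2}\psi=f$. The two integrals in the lemma are therefore the expectations of $\psi(t(X-y))$ under $P_+$ and $P_-$. The function $x\mapsto\psi(t(x-y))$ has total variation $\|\psi'\|_1$. Integration by parts bounds the difference of the expectations by $4N^{-1/2}\|\psi'\|_1$. \qed

\subsection{Proof of Lemma~\ref{lem:coarse}}
Let $f$ be the multiple of $\sin^6x/x^2$ whose maximum is $1$. It is nonnegative, even and $6$-band-limited. On $(0,\pi)$ we have $(\log f)''=-6/\sin^2x+2/x^2<0$, and for $|x|\ge\pi$ we have $f(x)\le f(\pi/2)/4$. So the maximum is attained only at two points $\pm x_*$ and is nondegenerate. Consequently
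\[
1-f(x)\ge c\min\{1,(|x|-x_*)^2\}.
\]
For any $y$ and $w>0$, the variable $y+\sqrt wZ$ lies within $\sqrt w/4$ of $\{\pm x_*\}$ with probability at most $1/\sqrt{2\pi}<1/2$. Also $f(x)\le Cx^4$. Hence, for some $c_2\in(0,1/4]$,
\begin{equation}\label{eq:bump}
\|S_wf\|_\infty\le1-c_2w\quad\text{and}\quad S_wf(0)\le Cw^2\qquad(0\le w\le1).
\end{equation}

Put $t_0=\sqrt L/12$. If $C_0\ge2$, then $L\le2\log(Ng^2)$. So for $0<|t|\le t_0$ the error in Lemma~\ref{lem:transfer} is at most
\[
24\|f\|_1e^{L/8}N^{-1/2}\le24\|f\|_1\,g\,(Ng^2)^{-1/4}\le g/4,
\]
provided that $C_0$ is large enough.

Let $x_\pm$ be the null mean of the model with mixing measure $\pi_\pm$, and let $q_\pm\in\{1-\eps,1-\emax\}$ be its null proportion. Then $\pi_\pm\{x_\pm\}\ge q_\pm\ge1-\bar a$ and $q_++q_-=1+g$. In particular $g\le q_-$.

\paragraph{Variance.} Assume $v>0$. Take $t=t_0$ and choose $y$ with $t_0(x_--y)=x_*$. Lemma~\ref{lem:transfer} gives
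\[
q_-\le\|S_{vt_0^2}f\|_\infty+\frac g4\le\frac{\|f\|_1}{\sqrt{2\pi vt_0^2}}+\frac{q_-}4 .
\]
Hence $vt_0^2\le C$, which is the first claim.

\paragraph{Location.} Suppose that $|\mu|=|x_--x_+|\ge M'x_*/t_0$ for a large constant $M'$. Take $y=x_+$ and $t=x_*/(x_--x_+)$. Then $|t|\le t_0/M'$ and $w:=vt^2\le C/M'^2\le1$. Lemma~\ref{lem:transfer} and \eqref{eq:bump} give
\[
q_-\le Cw^2+(1-q_+)(1-c_2w)+g/4.
\]
Substituting $1-q_+=q_--g$ and using $c_2w\le1/4$, we obtain
\[
g/2+c_2(1-\bar a)w\le Cw^2 .
\]
Since $g>0$ and $w\le C/M'^2$, this is false for large $M'$. Hence $|\mu|\le C/\sqrt L$. \qed

\subsection{Proof of Lemma~\ref{lem:fine}}
Define the window
\[
W(x)=1-\Big(1-\Big(\frac{\sin x}x\Big)^{2m+2}\Big)^m .
\]
It is entire of exponential type at most $\Omega=m(2m+2)$. On $\R$ it satisfies
\begin{equation}\label{eq:window}
0\le W(x)\le\min\{1,\,m|x|^{-2m-2}\},\qquad1-W(x)\le Cx^{2m}.
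\end{equation}
For $w\in[0,1]$ and $p=\sum_{j=0}^mz_jH_j(\cdot\,;w)$, the function $f=p^2W$ is nonnegative and $\Omega$-band-limited. The coefficients of $H_j(\cdot\,;w)$ are bounded. Writing $\|z\|^2=\sum_jj!\,z_j^2$, we therefore have
\[
\|f\|_1+\|f\|_\infty+\|f''\|_\infty\le C\|z\|^2.
\]

Let $t=c_1\sqrt L$ with $c_1\le1/\Omega$, and put $u=\mu t$ and $w_0=vt^2$. By Lemma~\ref{lem:coarse}, we can make $|u|$ and $w_0$ smaller than any given constant by decreasing $c_1$. The constants $C$ below do not grow when $c_1$ decreases. Since $e^{L/2}N^{-1/2}\le2\eta$, the error in Lemma~\ref{lem:transfer} is at most $C\eta\|z\|^2$.

We claim that, with $w=w_0$ if $\tau\le1$ and $w=0$ if $\tau>1$,
\begin{equation}\label{eq:key}
(1-\emax)\,W(u)\,p(u)^2\le\sum_{j=0}^mj!\,(w^j+C_1\eta)\,z_j^2\qquad\text{for all }z\in\R^{m+1}.
\end{equation}

\paragraph{Case I: $\tau\le1$.} Lemma~\ref{lem:transfer} with $y=0$ gives
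\[
(1-\emax)f(u)\le\int f(tx)\,d\pi'\le\int(S_wf)(tx)\,d\pi+C\eta\|z\|^2\le S_wf(0)+\eps\|f\|_\infty+C\eta\|z\|^2.
\]
Since $W\le1$, identity \eqref{eq:orth} gives $S_wf(0)\le\sum_jj!\,w^jz_j^2$. This proves \eqref{eq:key}.

\paragraph{Case II: $\tau>1$.} Now $p=\sum_jz_jx^j$, and Lemma~\ref{lem:transfer} gives
\begin{equation}\label{eq:caseII}
(1-\emax)S_{w_0}f(u)\le\int f(tx)\,d\pi+C\eta\|z\|^2\le z_0^2+C\eta\|z\|^2.
\end{equation}
First take $p(x)=x$. Fix $x_0>0$ with $W\ge1/2$ on $[-x_0,x_0]$, and take $c_1$ so small that $|u|+2\sqrt{w_0}\le x_0$. With probability at least $\Phi(2)-\Phi(1)$ we have $\sqrt{w_0}\le|u+\sqrt{w_0}Z|\le x_0$. So $S_{w_0}f(u)\ge cw_0$, and \eqref{eq:caseII} yields $w_0\le C\eta$. For general $p$ it follows that
\[
\|S_{w_0}f-f\|_\infty\le\tfrac12w_0\|f''\|_\infty\le C\eta\|z\|^2 .
\]
Together with \eqref{eq:caseII}, this proves \eqref{eq:key}.

\paragraph{Removing the window.} Put $\zeta=C_1\eta$. By \eqref{eq:key} and \eqref{eq:CS},
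\begin{equation}\label{eq:Kbound}
\cK_\zeta(u,w)\le\frac1{(1-\emax)W(u)}+\zeta.
\end{equation}
If $c_1$ and $\eta_0$ are small enough, then $\zeta\le1$ and the right side is at most $1/(1-\tilde a)$. So $(u,w)$ is $(\zeta,\tilde a)$-feasible. Each $A_i$ and $B_i$ with $i<J$ is at most $\zeta^{1/(2m)}$, so Proposition~\ref{prop:chr}(i) gives $u^{2m}\le C\eta$. By \eqref{eq:window}, $W(u)\ge1-C\eta$. Returning to \eqref{eq:Kbound}, we find a constant $M\ge C_1\vee1$ such that $\cK_\zeta(u,w)\le1/(1-\emax-M\eta)$ for all small $\eta$. Decrease $\eta_0$ so that $M\eta_0\le\tilde a-\bar a$. Then $(u,w)$ is $(M\eta,\emax+M\eta)$-feasible. \qed

\subsection{Computation by Linear Programming}\label{app:lp}
Put $q=1-\emax$. If $d>q/20$, return $\R$. This does not happen under the hypothesis $g\ge C_0N^{-1/2}$ with $C_0\ge20$, since $g\le q$. Otherwise, let $\hat s$ be the length of the shortest closed interval of empirical mass at least $q/2$. It is positive almost surely.

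Consider any model $F=F_{\mu,\tau,\emax,Q'}$ with $\|F_n-F\|_\infty<d$. Its mass on any interval differs from the empirical mass by at most $q/10$. It gives mass at least $0.68q$ to $[\mu-\tau,\mu+\tau]$, and its density is at most $0.4/\tau$. Therefore
\[
\hat s/2\le\tau\le\hat s/q,\qquad\min_j|\mu-X_j|\le\tau.
\]
Put $\lambda=d\hat s/2$ and $k_0=\lceil2/(qd^2)\rceil$, so that $\lambda\le d\tau$ and $k_0\lambda\ge\tau/d$. Define the grids
\[
\mathcal G=\{X_j+k\lambda:\ j\le n,\ k\in\mathbb Z,\ |k|\le k_0\},\qquad\mathcal S=\{\hat s/2+k\lambda:\ k=0,\dots,\lceil2/(qd)\rceil\}.
\]
They have $O(n^2)$ and $O(\sqrt n)$ points, because $d^2\ge1/n$.

Move each location $y$ to a nearest point $\bar y\in\mathcal G$. If $y$ is within $k_0\lambda$ of an observation, then $|y-\bar y|\le\lambda$. If not, then $y$ and $\bar y$ lie on the same side of every $X_j$, at distance at least $\tau/d$ from it. In both cases $\Phi((X_j-y)/\tau)$ changes by at most $d$. Rounding $\tau$ up to $\mathcal S$ changes it by at most a further $d/4$, since $|\partial_\tau\Phi(x/\tau)|\le1/(4\tau)$. The rounded model $\bar F$ has null mean $\bar\mu$ with $|\bar\mu-\mu|\le\lambda$, and it satisfies
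\begin{equation}\label{eq:lp}
F_n(X_j)-\tfrac52d\le\bar F(X_j)\le F_n(X_j-)+\tfrac52d\qquad(j=1,\dots,n)
\end{equation}
with slack $d/4$.

For each $(\bar\mu,\bar\tau)\in\mathcal G\times\mathcal S$, the constraints \eqref{eq:lp} are linear in the weights of a nonnull distribution on $\mathcal G$. Compute their coefficients to accuracy $d/4$, and accept $\bar\mu$ if the resulting program is feasible for some $\bar\tau$. Return the convex hull of the accepted points, extended by $\lambda$ on each side. By the preceding paragraph, it contains $\CI$.

Conversely, monotonicity shows that every accepted model has $\|F_n-\bar F\|_\infty\le3d$. On the event in the proof of Theorem~\ref{thm:upper}, it is within $4d\le4N^{-1/2}$ of the truth, so Proposition~\ref{prop:modulus} applies. On the same event, $\lambda\le d\sigma\le\sigma\eta/\sqrt L$, because $L\le(1+\eps\sqrt N)^2$. The length guarantee is therefore preserved. For known variance, take $\mathcal S=\{\sigma\}$. \qed

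\section{Deferred Proofs of Lower Bounds}\label{app:lb}

This appendix proves Proposition~\ref{prop:priors}. We use two classical results. First, if the Hankel matrix $(s_{j+k})_{j,k=0}^m$ is positive definite, then $s_0,\dots,s_{2m}$ are the moments of a positive measure on $\R$ \cite{CF91}. Second, by Bernstein's growth inequality \cite[Chapter~4]{DeL93}, a polynomial of degree at most $D$ that is bounded by $1$ on $[-1,1]$ has modulus at most $(|z|+\sqrt{1+|z|^2})^D\le e^{D|z|}$ at every $z\in\mathbb C$.

\subsection{Approximate Moment Matching with a Large Atom}

\begin{Lemma}\label{lem:nu}
Under the hypotheses of Proposition~\ref{prop:priors}, there is a probability measure $\nu$ on $[-1,1]$ such that $\nu\{u\}\ge1-a-C\zeta$ and
\[
\beta_j:=\int H_j(x;w)\,d\nu(x)\quad\text{satisfies}\quad|\beta_j|\le C\zeta\,2^j\sqrt{j!}\qquad\text{for all }j\ge1.
\]
\end{Lemma}
\begin{proof}
By compactness, there is a constant multiple $U$ of Lebesgue measure on $[-1,1]$ such that $\int p^2\,dU>\sum_jj!\,z_j^2$ for all $w\in[0,1]$ and all nonzero $p=\sum_{j=0}^mz_jH_j(\cdot\,;w)$. Let $\omega=\cN(0,w)+\zeta U$. By \eqref{eq:orth}, \eqref{eq:CS} and feasibility,
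\[
\int p^2\,d\omega>\sum_{j=0}^mj!\,(w^j+\zeta)z_j^2\ge\frac{p(u)^2}{\cK_\zeta(u,w)}\ge(1-a)p(u)^2.
\]
So the Hankel matrix of $\omega-(1-a)\delta_u$ is positive definite. Represent its moments by a positive measure and add back $(1-a)\delta_u$. This gives a positive measure $\omega'$ that has $\omega'\{u\}\ge1-a$ and the same moments as $\omega$ up to order $2m$.

Since $w^m\le\zeta$, we have $\int x^{2m}\,d\omega'\le C\zeta$. Hence $\int_{|x|>1}|x|^j\,d\omega'\le C\zeta$ for all $j\le2m$. Move the mass of $\omega'$ outside $[-1,1]$ to the origin, and divide by the total mass $1+\zeta U(\R)$. Call the result $\nu$. Then $\nu\{u\}\ge1-a-C\zeta$.

Let $e_j=\int x^j\,d\nu-\E(\sqrt wZ)^j$. By construction, $|e_j|\le C\zeta$ for $j\le2m$. For $j>2m$ we have $\int|x|^j\,d\nu\le\int x^{2m}\,d\nu\le C\zeta$ and $|\E(\sqrt wZ)^j|\le\zeta\sqrt{j!}$. Thus $|e_j|\le C\zeta\sqrt{j!}$ for every $j$. For $j\ge1$, the polynomial $H_j(\cdot\,;w)$ has mean zero under $\cN(0,w)$. So \eqref{eq:H} and $(2k-1)!!\le\sqrt{(2k)!}$ give
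\[
|\beta_j|\le\sum_k\binom j{2k}(2k-1)!!\,|e_{j-2k}|\le C\zeta\sum_k\binom j{2k}\sqrt{(2k)!\,(j-2k)!}\le C\zeta\,2^j\sqrt{j!}.\qedhere
\]
\end{proof}

\subsection{Absorbing the Mismatch into the Contamination}

\begin{Lemma}\label{lem:xi}
For every integer $D\ge1$ there is a signed measure $\xi$ on $[-D,D]$, of total variation at most $C\zeta$, such that $\xi(\R)=0$ and $\int x^j\,d\xi=\beta_j$ for $1\le j\le D$. The constant does not depend on $D$.
\end{Lemma}
\begin{proof}
Let $p=\sum_{j\le D}p_jx^j$ be a real polynomial bounded by $1$ on $[-D,D]$. Bernstein's growth inequality gives $|p(z)|\le e^{|z|}$ on $\mathbb C$. Cauchy's estimate on the circle $|z|=j$ then gives $|p_j|\le(e/j)^j\le e^j/j!$. Therefore
\[
\Big|\sum_{j=1}^Dp_j\beta_j\Big|\le C\zeta\sum_{j\ge1}\frac{(2e)^j}{\sqrt{j!}}\le C\zeta.
\]
The functional $p\mapsto\sum_{j=1}^Dp_j\beta_j$ thus has norm at most $C\zeta$ on a subspace of $C[-D,D]$. The Hahn--Banach and Riesz representation theorems give $\xi$.
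\end{proof}

\subsection{Proof of Proposition~\ref{prop:priors}}
Take $\xi$ from Lemma~\ref{lem:xi}, or $\xi=0$ if $D=0$. Its positive and negative parts $\xi_+,\xi_-$ have a common mass $b\le C\zeta$. Let $\pi_0$ and $\pi_1$ be the images under $x\mapsto x/T$ of
\[
\frac{\nu+\xi_-*\cN(0,w)}{1+b}\qquad\text{and}\qquad\frac{\delta_0+\xi_+}{1+b}.
\]
These are probability measures, and (i) holds for a large enough $C_*$.

Both $f_0$ and $f_1$ are mixtures of Gaussians with bounded means and variances in $[1/2,1]$. Hence $f_0/\varphi$ and $f_1/\varphi$ belong to $L^2(\varphi)$. We have $S_{1-w/T^2}\He_j(x/T)=T^{-j}H_j(x;w)$ and $S_wH_j(x;w)=x^j$. So, for $j\ge1$,
\[
\int\He_j\,f_0=\frac{\beta_j+\int x^j\,d\xi_-}{(1+b)T^j},\qquad\int\He_j\,f_1=\frac{\int x^j\,d\xi_+}{(1+b)T^j}.
\]
These agree for $j\le D$. For $j>D$, using $j!\ge(j/e)^j$ and $T=8\sqrt{D+1}$,
\[
\Big|\int h_j\,(f_0-f_1)\Big|\le C\zeta\Big[\Big(\frac2T\Big)^j+\Big(\frac{D\sqrt e}{T\sqrt j}\Big)^j\Big]\le C\zeta\,4^{-j}.
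\]
Parseval's identity in $L^2(\varphi)$ gives $\int(f_0-f_1)^2/\varphi\le C\zeta^2\,16^{-D}$. This proves (ii). \qed

\section{Supplementary Proofs}\label{app:chr}

\subsection{Proof of Lemma~\ref{lem:hermite}}
The recurrences $h_j'=\sqrt j\,h_{j-1}$ and $xh_j=\sqrt{j+1}\,h_{j+1}+\sqrt j\,h_{j-1}$ give $xh_j^2=\frac12(h_j^2+h_{j+1}^2)'$. Summing over $j<2i$ yields
\begin{equation}\label{eq:ode}
\big(K_{2i}-\tfrac12h_{2i}^2\big)'=xK_{2i-1}.
\end{equation}
Also $h_{2i}(0)^2=(2i-1)!!/(2i)!!=\kappa_{i-1}/(2i)=\kappa_i-\kappa_{i-1}$, and the odd polynomials vanish at $0$. Hence $K_{2i}(0)=\kappa_i$. Integrating \eqref{eq:ode},
\begin{equation}\label{eq:Kid}
K_{2i}(x)-\kappa_i=\tfrac12\big[h_{2i}(x)^2-h_{2i}(0)^2+\kappa_{i-1}x^2\big]+\int_0^{|x|}s\big[K_{2i-2}(s)-\kappa_{i-1}+h_{2i-1}(s)^2\big]\,ds.
\end{equation}
Write $h_{2i}(x)=h_{2i}(0)\prod_{l=1}^i(1-x^2/y_l^2)$, where the $y_l$ are the positive zeros. Since $h_{2i}''(0)=-2i\,h_{2i}(0)$, we have $\sum_ly_l^{-2}=i$. Therefore
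\[
h_{2i}(x)^2\ge h_{2i}(0)^2(1-2ix^2)=h_{2i}(0)^2-\kappa_{i-1}x^2 .
\]
Indeed, this is trivial if $2ix^2\ge1$. Otherwise all factors lie in $[0,1]$, and it follows from $\prod(1-t_l)\ge1-\sum t_l$. The two sides differ by $O(x^4)$ near $0$.

So the first bracket in \eqref{eq:Kid} is nonnegative and $O(x^4)$. By induction from $K_0\equiv\kappa_0$, we get $K_{2i}(x)-\kappa_i=O(x^4)$ near $0$, and
\[
K_{2i}(x)-\kappa_i\ge\int_0^{|x|}s\,h_{2i-1}(s)^2\,ds\qquad(x\in\R).
\]
The last integral is positive for $x\ne0$, has exact order $x^4$ at the origin, and has exact order $x^{4i}$ at infinity. It is therefore at least $c_i(x^4+x^{4i})$. \qed

\subsection{Proof of Proposition~\ref{prop:chr}}
Put $\kappa=1/(1-a)$ and $\Gamma_i=(\kappa-\kappa_i)_+$. Then $\Gamma_i\asymp(a-a_i)_+$, and feasibility means $\cK_\zeta(u,w)\le\kappa$.

For $w=0$ we have $\cK_\zeta(u,0)=1+\sum_{j=1}^mu^{2j}/(j!\,\zeta)$. This is at least $1+u^2/\zeta$, and it is at most $1+2u^2/\zeta$ when $|u|\le1$. Since $a\le\kappa-1\le Ca$, both assertions about $w=0$ follow.

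For $w\in(0,1]$, put $x=u/\sqrt w$, $b_0=1$, and $b_j=w^j/(w^j+\zeta)$ for $j\ge1$. The sequence $b_j$ is nonincreasing, and
\[
\cK_\zeta(u,w)=\sum_{j=0}^mb_jh_j(x)^2,\qquad w^j=\frac{\zeta b_j}{1-b_j}\quad(j\ge1).
\]

\paragraph{Proof of (i).} Fix a constant $c_3>0$ such that $\kappa_{i+1}-\kappa_i\ge2c_3$ for all $i<J$, and $1/(1-\tilde a)\le\kappa_J-c_3$. Let $i\in\{0,\dots,J-1\}$ be the least index with $\kappa\le\kappa_{i+1}-c_3$. If $i\ge1$, then $\Gamma_{i-1}\ge c_3$, and so $B_{i-1}\asymp\zeta^{1/(4i)}$.

By Lemma~\ref{lem:hermite}, $\kappa\ge b_{2i+2}K_{2i+2}(x)\ge b_{2i+2}\kappa_{i+1}$. Hence $1-b_{2i+2}\ge c$, and
\begin{equation}\label{eq:wbound}
w^{2i+2}\le C\zeta\,b_{2i+2}.
\end{equation}
Bounding $b_j$ below by $b_{2i}$ for $j\le2i$, we also have
\begin{equation}\label{eq:three}
b_{2i}\big(K_{2i}(x)-\kappa_i\big)+b_{2i+1}h_{2i+1}(x)^2+b_{2i+2}h_{2i+2}(x)^2\le\Gamma_i+\kappa_i(1-b_{2i}).
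\end{equation}
All three terms on the left are nonnegative.

\emph{Case I: $i\ge1$ and $1-b_{2i}\ge\min(\Gamma_i,1/2)$.} The right side of \eqref{eq:three} is at most $C(1-b_{2i})$. Lemma~\ref{lem:hermite} gives $b_{2i}x^{4i}\le C(1-b_{2i})$. Hence $u^{4i}=x^{4i}w^{2i}\le C\zeta$, and so $|u|\le CB_{i-1}$.

\emph{Case II: $i=0$, or $1-b_{2i}<\min(\Gamma_i,1/2)$.} Now $b_{2i}\ge1/2$, and the right side of \eqref{eq:three} is at most $C\Gamma_i$. We claim that
\begin{equation}\label{eq:claims}
x^{4i}\le C\Gamma_i^{\,i},\qquad b_{2i+1}x^2\le C\Gamma_i,\qquad w^{2i+2}\le C\Gamma_i\zeta.
\end{equation}
For $i=0$, the first bound is trivial and the second holds because $h_1(x)=x$. For $i\ge1$, Lemma~\ref{lem:hermite} gives $x^4\le C\Gamma_i$, which implies the first bound. The second then follows from $x^2\le C(h_{2i+1}(x)^2+x^4)$, which holds because $h_{2i+1}$ has a simple zero at the origin. For the third, consecutive Hermite polynomials have no common zero, so $h_{2i+1}^2+h_{2i+2}^2\ge c$ on $\R$. Thus $b_{2i+2}\le C\Gamma_i$, and \eqref{eq:wbound} applies.

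If $w^{2i+1}\ge\zeta$, then $b_{2i+1}\ge1/2$, and \eqref{eq:claims} gives
\[
u^{4i+4}=x^{4i+4}w^{2i+2}\le C\Gamma_i^{2i+3}\zeta,\qquad\text{so that}\quad|u|\le CB_i.
\]
If $w^{2i+1}<\zeta$, then $b_{2i+1}\ge w^{2i+1}/(2\zeta)$, and \eqref{eq:claims} gives
\[
u^{4i+2}=x^{4i}\cdot x^2w^{2i+1}\le C\Gamma_i^{\,i+1}\zeta,\qquad\text{so that}\quad|u|\le CA_i.
\]

\paragraph{Proof of (ii).} If $a=0$, take $(0,0)$. Otherwise, it suffices to attain each nonzero $A_i$ and $B_i$ up to a constant. Fix $i<J$ with $\Gamma_i>0$. For $|x|\le1$ and $w\in(0,1]$, Lemma~\ref{lem:hermite} and $h_{2i+1}(0)=0$ give
\[
\cK_\zeta(u,w)\le\kappa_i+C_2\Big(x^4+x^2\min\Big\{1,\frac{w^{2i+1}}\zeta\Big\}+\frac{w^{2i+2}}\zeta\Big).
\]
Put $\gamma=\Gamma_i/(3C_2)$, enlarging $C_2$ so that $\gamma\le1$. If each of the three terms in parentheses is at most $\gamma$, then $(u,w)$ is feasible and $w^m\le w^{2i+2}\le\zeta$. Also $u=x\sqrt w\le1$.

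To attain $B_i$, choose $x=\gamma^{1/2}$ and $w^{2i+2}=\gamma\zeta$. The three terms are at most $\gamma$, and $u^{4i+4}=\gamma^{2i+3}\zeta$.

To attain $A_i$, suppose first that $\zeta\le\gamma^i$. Choose $x=\gamma^{1/4}$ and $w^{2i+1}=\gamma^{1/2}\zeta$. Then $w\le\gamma^{1/2}$, so the three terms are at most $\gamma$, and $u^{4i+2}=\gamma^{i+1}\zeta$. If instead $\zeta>\gamma^i$, then $i\ge1$, and
\[
A_i\le C\zeta^{1/(2i)}\le C\zeta^{1/(4i)}\le CB_{i-1},
\]
because $\Gamma_{i-1}\ge\kappa_i-\kappa_{i-1}$. We have already attained $B_{i-1}$. \qed

\subsection{Proof of Lemma~\ref{lem:stable}}
Since $(a'-a_i)_+\le(a-a_i)_++M\zeta$, we have
\[
A_i(\zeta',a')\le C_M\Big(A_i(\zeta,a)+\zeta^{\frac{i+2}{4i+2}}\Big),\qquad B_i(\zeta',a')\le C_M\Big(B_i(\zeta,a)+\zeta^{\frac{i+2}{2i+2}}\Big).
\]
For $i=0$ both extra terms equal $\zeta$, which proves the claim for $\rho_\kn$. For $i\ge1$ they are at most $\zeta^{1/4}$, and the left sides vanish unless $a+M\zeta>1/3$. In that case
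\[
\zeta^{1/4}\le3(a+M\zeta)^{3/4}\zeta^{1/4}\le C_M\big(B_0(\zeta,a)+\zeta\big).
\]
Summing over $i<J$ proves the claim for $\rho$. \qed

\end{document}
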